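\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
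\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ind}{ind}

\title[Jacobi--Trudi resolutions in positive characteristic]
{Jacobi--Trudi resolutions of determinantal rings\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the complex numbers, Sam and Weyman lifted Gessel's determinantal identity to a
finite resolution of the coordinate ring of matrices of rank $\le k$. We construct
resolutions of the same kind over any commutative ring, and we find the shortest possible
length in every degree and every positive characteristic. This length is the global
dimension of a Schur algebra. We compute the global dimension of all Schur algebras
$S(k,d)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $F$ be vector spaces over a field $K$, and let $R$ be the quotient of
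$A=\Sym(E\otimes F)$ by the minors of size $k+1$. For $n\in\bZ$ and $\chi\in\bZ^k$, put
\[
  L_n=\bigoplus_{a\ge 0}\Sym^aE\otimes\Sym^{a+n}F,\qquad
  L_\chi=L_{\chi_1}\otimes\cdots\otimes L_{\chi_k}.
\]
An identity of Gessel \cite[Theorem 16]{gessel} expresses the character of $R$ as a
determinant of Jacobi--Trudi type:
\begin{equation}\label{eq:gessel}
  [R]=\det([L_{j-i}])_{i,j=1,\dots,k}.
\end{equation}
For $K=\bC$, Sam and Weyman \cite{SW} realized the right side as the Euler characteristic
of a resolution of $R$ of length $\binom k2$, whose terms are sums of modules $L_\chi$. They
obtained it from the BGG resolution by a method of Zelevinsky \cite{zelevinsky}. The
identity \eqref{eq:gessel} holds over every field, but this method needs characteristic zero.

We remove the hypothesis on the field and determine exactly what doing so costs in length.
Existence is the easier half.

\begin{theorem}\label{thm:exist}
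Let $K$ be any commutative ring, and let $E,F$ be free of finite rank. There is a
$\GL(E)\times\GL(F)$-equivariant exact sequence of graded $A$-modules
\[
  0\to R\to\bF^0\to\bF^1\to\cdots
\]
in which each $\bF^i$ is a direct sum of modules $L_\chi$. It is finite in each degree, and
its Euler characteristic is the identity \eqref{eq:gessel}.
\end{theorem}

The other modules treated in \cite{SW} have such resolutions too, provided that $2$ is
inverted for the orthogonal groups.

Now let $K$ be a field of characteristic $p>0$. We grade everything by the degree in $E$.
When $\sum\chi_i=0$, the degree $d$ part of $L_\chi$ is a sum of representations
\begin{equation}\label{eq:blocks}
  \Sym^\alpha E\otimes\Sym^\beta F,\qquad \alpha,\beta\in\bN^k,\quad |\alpha|=|\beta|=d,
\end{equation}
and each of these occurs for some $\chi$. A \emph{Jacobi--Trudi resolution} of $R_d$ of
length $\ell$ is an equivariant exact sequence
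$0\to R_d\to\bF^0\to\cdots\to\bF^\ell\to0$ whose terms $\bF^i$ are direct summands of finite
sums of the representations \eqref{eq:blocks}.

To state the answer, put $q=\max(p-1,2)$. For integers $0\le m\le q$ and $s\ge0$, define
\[
  \kappa(m,s)=\begin{cases}
    0&\text{if $m=s=0$},\\
    \infty&\text{if $m=0$ and $s>0$},\\
    s-\lfloor s/4\rfloor&\text{if $m=p=2$ and $s$ is odd},\\
    s-(m-1)\lfloor s/p\rfloor&\text{otherwise},
  \end{cases}
\]
and set
\[
  c_p(k,d)=\min\Big\{\sum_{j\ge0}\kappa(k_j,d_j)\ \Big|\
  \sum_j k_jp^j\le k,\ \ \sum_j d_jp^j=d,\ \ 0\le k_j\le q,\ \ d_j\ge0\Big\}.
\]

\begin{theorem}\label{thm:main}
Let $K$ be a field of characteristic $p>0$, let $k\ge1$ and $d\ge0$, and suppose that
$\dim E,\dim F\ge k$. The shortest Jacobi--Trudi resolution of $R_d$ has length equal to the
global dimension of the Schur algebra $S(k,d)$, and
\[
  \gldim S(k,d)=2\,(d-c_p(k,d)).
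\]
\end{theorem}

In particular, the length is at least $2\lfloor d/2p\rfloor$ when $k\ge2$. So no complex of
finite length can replace the one in \cite{SW} in any positive characteristic. For odd $p$,
the minimum defining $c_p(k,d)$ reduces to a comparison of at most $1+\log_pk$ linear forms
in the base $p$ digits of $d$ (Corollary~\ref{cor:digits}).

Most of the work goes into the formula for the global dimension. Ringel duality turns it
into the problem of minimizing an invariant of simple polynomial functors, and this
invariant is additive in Steinberg's tensor product decomposition. The difficulty is that
the minimum might be attained only at a $p$-restricted partition. We show that in this event
the global dimension is detected after tensoring with the tilting module of a certain
$p$-core, and that tensoring with this module forces a much stronger vanishing of cohomology.

Section~\ref{sec:setup} gives a substitute for Zelevinsky's theorem and collects homological
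preliminaries. Section~\ref{sec:generic} applies these to generic matrices and reduces
Theorem~\ref{thm:main} to its statement about Schur algebras, which is proved in
Section~\ref{sec:schur}. Section~\ref{sec:other} treats skew-symmetric and symmetric
matrices. There we prove existence and an upper bound, but we do not find the optimal length.

\subsection*{Notation}

We write $\Sym^s$, $\ext^s$ and $\Gamma^s$ for symmetric, exterior and divided powers, and
$\Sym^\alpha=\Sym^{\alpha_1}\otimes\Sym^{\alpha_2}\otimes\cdots$, and similarly for the
other two. The simple, Weyl, dual Weyl and indecomposable tilting modules of highest weight
$\lambda$ are $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$. The
duality which fixes simple modules is $M\mapsto M^\sharp$, and $M^{(1)}$ is the Frobenius
twist. The transpose of a partition $\lambda$ is $\lambda^\dagger$. A partition is
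$p$-regular if no $p$ of its nonzero parts are equal, and $p$-restricted if its transpose is
$p$-regular. Standard facts on algebraic groups can be found in \cite{jantzen}.

\subsection*{Related work}

Akin and Buchsbaum \cite{AB} initiated the characteristic-free study of Jacobi--Trudi
complexes. Woodcock \cite{woodcock} and Santana and Yudin \cite{SY} obtained resolutions of
Weyl modules from the Borel subgroup. Theorem~\ref{thm:exist} is an adaptation of their
method.

Schur algebras have finite global dimension by \cite{AB,donkin1}. Totaro \cite{totaro}
computed $\gldim S(k,d)$ for $k\ge d$. Parker computed it for $k\le3$ \cite{parker1}, for
$p>k$, and for $k=p$ with $p\mid d$ \cite{parker2}. Cruz and Erdmann \cite{CE} treated
$d=2p$. To our knowledge the general case has remained open. According to \cite{parker2},
Parker's thesis contains conjectural values; we have not compared them with ours. Our proof
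uses Parker's results for $k\le q$ as its base cases.

\section{The setup}\label{sec:setup}

\subsection{A substitute for Zelevinsky's theorem}

Let $D$ be $\bZ$ or $\bZ[\frac12]$, and let $G$ be a split reductive group over $D$. Let $W$
be its Weyl group, let $\rho$ be half the sum of the positive roots, and let $N$ be the
unipotent radical of the positive Borel subgroup $B^+$. Let $V$ be a direct sum of
$G$-modules, each of which is free of finite rank over $D$ and has a good filtration over
every algebraically closed field. For a commutative $D$-algebra $K$, put $V_K=V\otimes_DK$.
For a dominant weight $\lambda$, let $V_K[\lambda]$ be the $\lambda$-weight space of
$(V_K)^N$.

\begin{proposition}\label{prop:zel}
There is an exact sequence $0\to V_K[\lambda]\to\bF^0\to\bF^1\to\cdots$, compatible with
all operators on $V_K$ that commute with $G$, whose terms are direct sums of weight spaces
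of $V_K$. Each finite rank summand of $V$ contributes a finite complex, and
\[
  \sum_i(-1)^i[\bF^i]=\sum_{w\in W}(-1)^{\ell(w)}[V_{\lambda+\rho-w\rho}].
\]
\end{proposition}

\begin{proof}
Let $I$ be the augmentation ideal of $D[N]$. Its weights are nonzero sums of negative roots,
and its weight spaces have finite rank. Let $\bF^\bullet$ be the $\lambda$-weight space of
the normalized Hochschild complex of $N$ with coefficients in $V_K$, so that
\[
  \bF^i=\bigoplus_\mu (V_K)_{\lambda+\mu}\otimes_D(I^{\otimes i})_{-\mu}.
\]
Only weights $\mu$ of height at least $i$ contribute, which gives the finiteness. If $K$ is
an algebraically closed field, then Kempf vanishing and the good filtration give
\[
  H^i(\bF^\bullet)=H^i(B^+,V_K\otimes K_{-\lambda})=\Ext^i_G(\Delta(\lambda),V_K)=0
  \qquad(i>0).
\]
Hence over the principal ideal domain $D$, each of the finite complexes is the direct sum of
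its $H^0$ and a contractible complex. This proves exactness for all $K$. Finally,
\[
  \sum_i(-1)^i[I]^i=\frac1{[D[N]]}=\prod_{\alpha>0}(1-e^{-\alpha})
  =\sum_{w\in W}(-1)^{\ell(w)}e^{w\rho-\rho}
\]
by the Weyl denominator formula, and this gives the Euler characteristic.
\end{proof}

\subsection{Good filtration dimension}\label{ss:gfd}

Now let $K$ be algebraically closed of characteristic $p>0$, and let $G=\GL(U)$ with
$\dim U=k\ge1$. Modules are finite-dimensional. The $S(k,d)$-modules are the polynomial
$G$-modules of degree $d$, and Ext groups between them are the same over $S(k,d)$ and over
$G$ \cite[(2.2d)]{donkin1}. For a $G$-module $M$, put
\[
  \gfd M=\sup\{i\mid \Ext^i_G(\Delta(\lambda),M)\ne0\text{ for some }\lambda\}.
\]
If $M$ has a finite filtration, then $\gfd M$ is at most the largest $\gfd$ of a factor. If
$M$ is quasi-isomorphic to a bounded complex $C^\bullet$, then
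$\gfd M\le\max_j(j+\gfd C^j)$. We also have
\begin{align}
  \gfd(M\otimes M')&\le\gfd M+\gfd M',\label{eq:tensor}\\
  \Ext^i_G(M,M')&=0\quad\text{for }i>\gfd M^\sharp+\gfd M';\label{eq:extvan}
\end{align}
see \cite[Proposition 3.4]{FP} and \cite[\S2]{parker1}. Tensor products, duals and summands
of tilting modules are tilting, and exterior powers of $U$ are tilting.

Since the exterior algebra is Koszul, its bar complex gives, for $s\ge1$, an exact sequence
\begin{equation}\label{eq:bar}
  0\to\Gamma^sU\to C^0\to\cdots\to C^{s-1}\to0,\qquad
  C^{s-l}=\bigoplus_\beta\ext^\beta U,
\end{equation}
where $\beta$ runs over the compositions of $s$ into $l$ positive parts. So every
$\Gamma^\alpha U$ has a finite coresolution by tilting modules. After removing contractible
summands it becomes \emph{minimal}, meaning that its differentials are radical maps: no
component between indecomposable summands is an isomorphism.

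\begin{lemma}\label{lem:top}
Let $0\to M\to C^0\to\cdots\to C^n\to0$ be a minimal tilting coresolution with $C^n\ne0$.
Then $\Ext^n_G(T,M)\ne0$ for every nonzero summand $T$ of $C^n$. Moreover $\gfd M=n$ and
$\Ext_G^{2n}(M^\sharp,M)\ne0$.
\end{lemma}

\begin{proof}
There are no higher extensions from a module with a Weyl filtration to a tilting module.
Thus $\gfd M\le n$, and the two Ext groups in the statement are quotients of
$\Hom_G(T,C^n)$ and $\Hom_G((C^n)^\sharp,C^n)$ by spaces of radical maps. Neither the
inclusion of $T$ nor an isomorphism $(C^n)^\sharp\cong C^n$ is radical, so both groups are
nonzero. Since $T$ has a Weyl filtration, $\gfd M=n$.
\end{proof}

Let $g(k,d)$ be the largest value of $\gfd M$ for an $S(k,d)$-module $M$. The second
assertion below is a special case of a theorem of Mazorchuk and Ovsienko \cite{MO}.

\begin{lemma}\label{lem:double}
We have $g(k,d)=\max_{|\alpha|=d}\gfd\Gamma^\alpha U$ and $\gldim S(k,d)=2g(k,d)$.
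\end{lemma}

\begin{proof}
The functors $\Ext^{g(k,d)}_G(\Delta(\lambda),-)$ are right exact on $S(k,d)$-modules, and
every such module is a quotient of a sum of modules $\Gamma^\alpha U$. This proves the first
assertion. The second follows from \eqref{eq:extvan} and Lemma~\ref{lem:top}.
\end{proof}

\section{Generic matrices}\label{sec:generic}

Let $U$ be free of rank $k$, let $G=\GL(U)$, and as in \cite[\S3]{SW} put
\[
  V=\Sym(E\otimes U^*)\otimes\Sym(U\otimes F).
\]
Splitting $U$ into lines shows that $V_\chi=L_\chi$. Over any commutative ring we have
$V[0]=V^G=R$ \cite{DP}, and $A$ acts on $V$ through these invariants.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The bigraded pieces of $V$ are sums of tensor products of symmetric powers of $U$ and $U^*$,
so they have good filtrations. Apply Proposition~\ref{prop:zel} with $\lambda=0$. The sum
over $W$ is the expansion of the determinant \eqref{eq:gessel}.
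\end{proof}

For general $\lambda$ the same argument resolves $V[\lambda]$, with Euler characteristic
$\det([L_{\lambda_i-i+j}])$. We turn to the shortest resolutions. These are constructed one
degree at a time, and we do not require them to be compatible with the action of $A$.

\begin{proposition}\label{prop:length}
Let $K$ be a field and suppose that $\dim E,\dim F\ge k$. The shortest Jacobi--Trudi
resolution of $R_d$ has length $\gldim S(k,d)$.
\end{proposition}

\begin{proof}
Write $S=S(k,d)$. Its simple modules are absolutely simple, so its projective dimension as a
bimodule over itself is $\gldim S$ \cite[\S1.5]{happel}. Choose a projective bimodule
resolution $P_\bullet\to S$ of this length. Put
\[
  M=\Gamma^d(E^*\otimes U),\qquad M'=\Sym^d(U\otimes F).
\]
Then $\Hom_K(M,M')$ is the part of $V$ of bidegree $(d,d)$, so $\Hom_S(M,M')=R_d$. As $M$
has a Weyl filtration and $M'$ has a good filtration, $\Ext^i_S(M,M')=0$ for $i>0$. These
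Ext groups are computed by
\[
  \bF^\bullet=\Hom_{S\otimes S^{\rm op}}(P_\bullet,\Hom_K(M,M')),
\]
which is therefore an equivariant resolution of $R_d$. The weight idempotents
$\xi_\alpha\in S$ have sum $1$, so $P_i$ is a summand of a sum of bimodules
$S\xi_\beta\otimes\xi_\alpha S$. Such a bimodule contributes
$\Hom_K(\xi_\alpha M,\xi_\beta M')=\Sym^\alpha E\otimes\Sym^\beta F$. Hence $\bF^\bullet$ is
a Jacobi--Trudi resolution.

Conversely, take any Jacobi--Trudi resolution of $R_d$. Choose bases of $E$ and $F$, and
keep only the weight spaces whose weights are supported on the first $k$ coordinates of
each. This is an exact functor to $S\otimes S$-modules. It sends \eqref{eq:blocks} to
$\Sym^\alpha K^k\otimes\Sym^\beta K^k$, which is injective because $\alpha,\beta\in\bN^k$.
It sends $R_d$ to $\Sym^d(K^k\otimes K^k)$. If we identify $S$ with $S^{\rm op}$ by
transposition, this last module is the linear dual of the bimodule $S$. Dualizing gives a
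projective bimodule resolution of $S$, so the length is at least $\gldim S$.
\end{proof}

\begin{remark}
The complex in \cite{SW} lies to the left of $R$, while ours lies to the right. Over $\bC$
the graded pieces are semisimple and the arrows can be reversed. In characteristic $p$
nothing is gained by allowing terms on the left. In a bounded complex of injectives with a
single cohomology group, the terms to the left of that group split off. So the lower bound
in Proposition~\ref{prop:length} applies to every bounded complex with the permitted terms
whose only cohomology is $R_d$.
\end{remark}

\section{Schur algebras}\label{sec:schur}

The global dimension of $S(k,d)$ is unchanged by extension of the field, so we return to the
notation of \S\ref{ss:gfd}. By Lemma~\ref{lem:double} and Proposition~\ref{prop:length}, it
remains to prove that $g(k,d)=d-c_p(k,d)$.

\subsection{Ringel duality}

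Let $\cP_d$ be the category of strict polynomial functors of degree $d$. It is equivalent to
the category of $S(n,d)$-modules for any $n\ge d$. For nonzero $M\in\cP_d$, define
\[
  \gamma(M)=d-\max\{i\mid\Ext^i_{\cP_d}(\ext^\alpha,M)\ne0\text{ for some }\alpha\}.
\]
For a vector space $Z$, let $BZ$ be the simplicial vector space which corresponds under
Dold--Kan to $Z$ placed in degree $1$. Touz\'e's theorem \cite{touze} gives
\[
  \Ext^i_{\cP_d}(\ext^d(Z^*\otimes-),M)\cong\pi_{d-i}M(BZ).
\]
The functor $\ext^d(Z^*\otimes-)$ is a sum of functors $\ext^\alpha$, and all of them occur
when $\dim Z\ge d$. So for large $Z$, the number $\gamma(M)$ is the lowest degree in which
$\pi_*M(BZ)$ is nonzero. The Eilenberg--Zilber theorem and the identity
$(BZ)^{(1)}=B(Z^{(1)})$ now give the following rules (see also \cite{chalupnik}):
\begin{equation}\label{eq:add}
  \gamma(M\otimes M')=\gamma(M)+\gamma(M'),\qquad\gamma(M^{(1)})=\gamma(M).
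\end{equation}

The \emph{width} of $M$ is the largest entry of any of its weights. Equivalently, it is the
largest $\nu_1$ such that $L(\nu)$ is a composition factor. For $k,d\ge0$, put
\[
  \gamma(k,d)=\min\{\gamma(M)\mid0\ne M\in\cP_d\text{ has width}\le k\}.
\]
Thus $\gamma(k,0)=0$, and $\gamma(0,d)=\infty$ for $d>0$. When it is finite, the minimum is
attained at a simple functor, by the long exact sequence for Ext. Clearly $\gamma(k,d)$ is
weakly decreasing in $k$. Applying \eqref{eq:add} to $M'\otimes(M'')^{(j)}$ gives, for all
$j\ge0$,
\begin{equation}\label{eq:sub}
  \gamma(k'+p^jk'',\,d'+p^jd'')\le\gamma(k',d')+\gamma(k'',d'').
\end{equation}

\begin{proposition}\label{prop:ringel}
Let $\lambda$ be a partition of $d$ with at most $k$ parts, and let $|\alpha|=d$. There is a
minimal tilting coresolution of $\Gamma^\alpha U$ whose $i$th term has $T(\lambda)$ as a
summand if and only if $\Ext^i_{\cP_d}(\ext^\alpha,L(\lambda^\dagger))\ne0$. Consequently
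\[
  g(k,d)=d-\gamma(k,d)\qquad(k\ge1).
\]
\end{proposition}

\begin{proof}
We use Ringel self-duality of $\cP_d$ \cite[\S3]{donkin2}, in the form given in
\cite{chalupnik} and \cite[\S3]{touze}. The functor $\Theta$ defined by
$\Theta M(Z)=\Hom_{\cP_d}(\ext^d(Z^*\otimes-),M)$ is exact on objects with a good filtration
and sends $\Sym^\alpha$ to $\ext^\alpha$. It restricts to an equivalence from tilting
objects to projective objects, which sends $T(\mu)$ to the projective cover of
$L(\mu^\dagger)$.

Let $C^\bullet$ be a minimal tilting coresolution of $\Gamma^\alpha$ in $\cP_d$. Then
$(C^\bullet)^\sharp$ is a finite left resolution of $\Sym^\alpha$ by tilting objects, so its
syzygies have good filtrations. Applying $\Theta$ gives the minimal projective resolution of
$\ext^\alpha$. Hence the multiplicity of $T(\mu)$ in $C^i$ is
$\dim\Ext^i(\ext^\alpha,L(\mu^\dagger))$.

Evaluation at $U$ is exact. It sends $T(\mu)$ to the $G$-module $T(\mu)$ if $\mu$ has at
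most $k$ parts, and to zero otherwise \cite[\S1]{donkin2}. A noninvertible endomorphism of
$T(\mu)$ is nilpotent and remains so after evaluation. Thus $C^\bullet(U)$ is again minimal,
which proves the first assertion. The second follows from Lemmas~\ref{lem:top} and
\ref{lem:double}, since $\lambda$ has at most $k$ parts exactly when $L(\lambda^\dagger)$
has width at most $k$.
\end{proof}

\subsection{A tilting module attached to a $p$-core}

Define a partition $\sigma$ with $k$ parts and a $G$-module $X$ by
\[
  \sigma_i=\left\lceil\frac{k+1-i}{p-1}\right\rceil\quad(1\le i\le k),\qquad
  X=\nabla(\sigma).
\]
The numbers $\sigma_i+k-i$ are the first $k$ positive integers not divisible by $p$. For
$p=2$, the module $X$ is the Steinberg module twisted by the determinant. The next proof is
a version of the ladder argument of \cite[\S6.3]{JK} and \cite{LLT}.

\begin{lemma}\label{lem:ladder}
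The module $X$ is tilting. If $\lambda$ is a $p$-regular partition with exactly $k$ nonzero
parts, then $T(\lambda)$ is a summand of $X\otimes U^{\otimes n}$, where
$n=|\lambda|-|\sigma|\ge0$.
\end{lemma}

\begin{proof}
By the linkage principle, a $G$-module splits into summands according to the multiset of
residues modulo $p$ of the numbers $\mu_i+k-i$, where $\mu$ runs over the highest weights of
its composition factors. Among partitions with at most $k$ parts, $\sigma$ is the unique one
of least size with its multiset. So $X=T(\sigma)$.

Give the box $(i,j)$ the \emph{level} $h(i,j)=(i-1)+(p-1)(j-1)$. Its residue $j-i$ is
congruent to $-h(i,j)$ modulo $p$, and $\sigma$ consists of the boxes of level less than
$k$. For $i'<i\le k$, regularity gives $i-i'+1\le(p-1)(\lambda_{i'}-\lambda_i+1)$, that is,
$h(i,\lambda_i)<h(i',\lambda_{i'}+1)$. In other words:
\begin{itemize}
\item[$(*)$] a box of $\lambda$ has smaller level than any box which lies outside $\lambda$
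and in an earlier row.
\end{itemize}
Applying $(*)$ to the box $(k,1)$ shows that $\sigma\subseteq\lambda$.

Add the boxes of $\lambda\setminus\sigma$ to $\sigma$ one at a time, in weakly increasing
order of their levels $h_1\le\dots\le h_n$. Each intermediate shape is a partition. Starting
from $X$, at each step tensor with $U$ and project to the linkage class of the current
shape. The result is a tilting summand $Y$ of $X\otimes U^{\otimes n}$. By Pieri's rule, the
factors in a good filtration of $Y$ are the $\nabla(\eta)$ such that $\eta$ has at most $k$
parts and arises from $\sigma$ by successively adding boxes of residues $-h_1,\dots,-h_n$.
One such $\eta$ is $\lambda$. It suffices to show that $\lambda$ dominates every such
$\eta$, for then $\lambda$ is a highest weight of $Y$.

Assign to each box of $\eta$ a \emph{time}: its level if it lies in $\sigma$, and $h_t$ if it
was added at step $t$. The multiset of times is the multiset of levels of $\lambda$. Times
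weakly increase along rows and columns, and the time of a box is congruent to its level
modulo $p$. Moving one step right or down raises the level by less than $p$. By induction
from the box $(1,1)$, the time of every box is therefore at least its level.

Fix $a<k$, and let $s$ be the largest level of a box of $\lambda$ below row $a$. Consider
the boxes in the first $a$ rows of $\eta$. Those with time at most $s$ have level at most
$s$, so they belong to $\lambda$ by $(*)$. The number with time greater than $s$ is at most
the number of boxes of $\lambda$ of level greater than $s$, and all of the latter lie in the
first $a$ rows. Adding the two counts gives
$\eta_1+\dots+\eta_a\le\lambda_1+\dots+\lambda_a$.
\end{proof}

\subsection{A vanishing theorem}

\begin{lemma}\label{lem:beads}
Let $\mu$ be dominant, and put $\cB=\{\mu_j+k-j\mid1\le j\le k\}$. For $J\subseteq\cB$, let
$\inv(J)$ be the number of pairs $(x,y)\in J\times(\cB\setminus J)$ with $x<y<x+p$. Then
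\[
  \gfd\big(\nabla(\mu)\otimes(\ext^iU)^{(1)}\big)\le\max_{|J|=i}\inv(J).
\]
\end{lemma}

\begin{proof}
Let $B$ be the negative Borel subgroup. For $a\in\bZ^k$, let $H(a)$ be the derived induction
$R\ind_B^G$ of the weight $a-(k-1,\dots,1,0)$. We recall three facts
\cite[II.4.5, II.5.4]{jantzen}. If $a$ is strictly decreasing, then $H(a)$ is a dual Weyl
module in degree $0$. If two adjacent entries of $a$ are equal, then $H(a)=0$. If
$0<a_{t+1}-a_t<p$, and $a'$ is obtained by exchanging these two entries, then
$H(a)\cong H(a')[-1]$.

By the tensor identity, the module in the statement is
$R\ind_B^G(K_\mu\otimes(\ext^iU)^{(1)})$. Filtering by weights expresses it as an iterated
extension of complexes $H(a_J)$ with $|J|=i$. Here $a_J$ is obtained by listing $\cB$ in
decreasing order and adding $p$ to the entries in $J$. The pairs of entries of $a_J$ which
are in strictly increasing order are exactly those counted by $\inv(J)$, and the entries in
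such a pair differ by less than $p$. We can sort $a_J$ into weakly decreasing order by
$\inv(J)$ adjacent exchanges, each involving one of these pairs. So $H(a_J)$ is either zero
or a dual Weyl module in cohomological degree $\inv(J)$. The bound follows.
\end{proof}

For the rest of this subsection assume that $k>q$. Then either $k>p$ or $k=p\ge3$, and we put
\[
  \varepsilon=\begin{cases}p-1&\text{if $k>p$},\\ p-2&\text{if $k=p$}.\end{cases}
\]

\begin{proposition}\label{prop:vanish}
If $|\alpha|=d$, then $\gfd(X\otimes\Gamma^\alpha U)\le\varepsilon\lfloor d/p\rfloor$.
\end{proposition}

\begin{proof}
Write $\delta(M)=\gfd(X\otimes M)$. The module $X$ is a summand of $X\otimes X^*\otimes X$,
and both $X$ and $X^*$ are tilting. So \eqref{eq:tensor} gives
\begin{equation}\label{eq:delta}
  \delta(M)\le\gfd M,\qquad\delta(M\otimes M')\le\delta(M)+\delta(M').
\end{equation}
It is therefore enough to prove that $\delta(\Gamma^sU)\le\varepsilon\lfloor s/p\rfloor$ for
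all $s$.

We first claim that
\begin{equation}\label{eq:wedge}
  \delta\big((\ext^iU)^{(1)}\big)\le(\varepsilon-1)i+1\qquad(i\ge1).
\end{equation}
Apply Lemma~\ref{lem:beads} with $\mu=\sigma$. For $x\in\cB$, one of the $p-1$ integers
strictly between $x$ and $x+p$ is a multiple of $p$, and so is not in $\cB$. Thus
$\inv(J)\le(p-2)|J|$, which settles the case $k>p$. If $k=p$, then
$\cB=\{1,\dots,p-1,p+1\}$. Each $x\in J$ contributes at most $p-3$ to $\inv(J)$, except that
$1$ and $2$ may contribute $p-2$. If both lie in $J$, then $1$ contributes at most $p-3$.
Hence $\inv(J)\le(p-3)|J|+1$, and the claim is proved.

Now take the Frobenius twist of \eqref{eq:bar} for $\Gamma^iU$. By \eqref{eq:delta} and
\eqref{eq:wedge}, the term in degree $i-l$ has $\delta\le(\varepsilon-1)i+l$. Therefore
\begin{equation}\label{eq:divided}
  \delta\big((\Gamma^iU)^{(1)}\big)\le\varepsilon i.
\end{equation}

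Next, let $\mathfrak a\subset\Sym U$ be the ideal generated by the $p$th powers of the
elements of $U$, and let $Q=\Sym U/\mathfrak a$. The $p$th powers of a basis form a regular
sequence. Their Koszul complex is a left resolution of $Q_s$ whose $j$th term is
$(\ext^jU)^{(1)}\otimes\Sym^{s-pj}U$, for $0\le j\le s/p$. Lemma~\ref{lem:beads} with $\mu=0$
gives $\gfd(\ext^jU)^{(1)}\le(p-1)j$. So
\begin{equation}\label{eq:trunc}
  \delta(Q_s)\le\gfd Q_s\le\max_{0\le j\le s/p}\big((p-1)j-j\big)
  \le\varepsilon\lfloor s/p\rfloor.
\end{equation}

The $\mathfrak a$-adic filtration of $\Sym^sU$ has factors
$Q_{s-pi}\otimes(\Sym^iU)^{(1)}$. Each $Q_t$ is self-dual under $\sharp$, being the image of
the natural map $\Sym^tU\to\Gamma^tU$. Hence $\Gamma^sU$ has a filtration with factors
$Q_{s-pi}\otimes(\Gamma^iU)^{(1)}$. By \eqref{eq:delta}, \eqref{eq:divided} and
\eqref{eq:trunc}, each factor has
$\delta\le\varepsilon(\lfloor s/p\rfloor-i)+\varepsilon i=\varepsilon\lfloor s/p\rfloor$.
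\end{proof}

\begin{corollary}\label{cor:restricted}
Suppose that $\gamma(k,d)=\gamma(L(\nu))$ for a $p$-restricted partition $\nu$ of $d$ with
$\nu_1=k$. Then $g(k,d)\le\varepsilon\lfloor d/p\rfloor$.
\end{corollary}

\begin{proof}
Put $g=g(k,d)$ and $\lambda=\nu^\dagger$. By Proposition~\ref{prop:ringel}, there is an
$\alpha$ such that $T(\lambda)$ is a summand of the degree $g$ term of a minimal tilting
coresolution of $\Gamma^\alpha U$. Since $\gfd\Gamma^\alpha U\le g$, Lemma~\ref{lem:top}
shows that this is the last term and that $\Ext^g_G(T(\lambda),\Gamma^\alpha U)\ne0$. The
partition $\lambda$ is $p$-regular with exactly $k$ parts, so Lemma~\ref{lem:ladder} gives
\[
  \Ext^g_G(U^{\otimes n},X^*\otimes\Gamma^\alpha U)
  =\Ext^g_G(X\otimes U^{\otimes n},\Gamma^\alpha U)\ne0.
\]
Since $U^{\otimes n}$ has a Weyl filtration and $X^*$ is a summand of
$X^*\otimes X\otimes X^*$, we obtain
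\[
  g\le\gfd(X^*\otimes\Gamma^\alpha U)\le\gfd(X\otimes\Gamma^\alpha U).
\]
Now apply Proposition~\ref{prop:vanish}.
\end{proof}

\subsection{The formula}

Parker proved that $\gldim S(m,s)=2(m-1)\lfloor s/p\rfloor$ for $m<p$
\cite[Theorem 5.8]{parker2}. She also proved that for $p=2$, the global dimension of
$S(2,s)$ is $s$ if $s$ is even and $2\lfloor s/4\rfloor$ if $s$ is odd
\cite[Theorem 3.7]{parker1}. By Lemma~\ref{lem:double} and Proposition~\ref{prop:ringel},
these results say that
\begin{equation}\label{eq:base}
  \gamma(m,s)=\kappa(m,s)\qquad(0\le m\le q).
\end{equation}
The next lemma reduces everything to these cases.

\begin{lemma}\label{lem:reduce}
If $k>q$, then there are nonnegative integers $k',k'',d',d''$ with
\[
  k'<k,\qquad k'+pk''\le k,\qquad d'+pd''=d,\qquad
  \gamma(k',d')+\gamma(k'',d'')\le\gamma(k,d).
\]
\end{lemma}

\begin{proof}
Choose a partition $\nu$ of $d$ with $\nu_1\le k$ and $\gamma(L(\nu))=\gamma(k,d)$. Write
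$\nu=\nu'+p\nu''$, where $\nu',\nu''$ are partitions and $\nu'$ is $p$-restricted.
Steinberg's theorem gives $L(\nu)=L(\nu')\otimes L(\nu'')^{(1)}$, so
\[
  \gamma(k,d)=\gamma(L(\nu'))+\gamma(L(\nu''))
\]
by \eqref{eq:add}. If $\nu'_1<k$, we take
$(k',k'',d',d'')=(\nu'_1,\nu''_1,|\nu'|,|\nu''|)$.

Otherwise $\nu=\nu'$ and $\nu_1=k$. Put $u=\lfloor d/p\rfloor$.
Corollary~\ref{cor:restricted} gives $\gamma(k,d)\ge d-\varepsilon u$. If $k>p$, then
\[
  d-\varepsilon u=(d-pu)+u=\gamma(1,d-pu)+\gamma(1,u),
\]
and we take $(1,1,d-pu,u)$. If $k=p$, then $d-\varepsilon u=\gamma(p-1,d)$ by
\eqref{eq:base}, and we take $(p-1,0,d,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ringel}, we must show that $\gamma(k,d)=c_p(k,d)$. Call a sequence
of pairs $(k_j,d_j)_{j\ge0}$ of nonnegative integers an \emph{expansion} if
$\sum k_jp^j\le k$ and $\sum d_jp^j=d$. Its \emph{cost} is $\sum\gamma(k_j,d_j)$. By
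\eqref{eq:sub}, every expansion has cost at least $\gamma(k,d)$. The expansion with
$(k_0,d_0)=(k,d)$ attains this value.

Among the expansions of cost $\gamma(k,d)$, choose one with $\sum k_j$ as small as possible.
Suppose that some $k_j>q$, and apply Lemma~\ref{lem:reduce} to $(k_j,d_j)$. Replace
$(k_j,d_j)$ by $(k',d')$, and replace $(k_{j+1},d_{j+1})$ by $(k_{j+1}+k'',d_{j+1}+d'')$.
This is again an expansion, and its cost has not increased, by the case of \eqref{eq:sub}
with exponent $0$. But $k'+k''<k_j$, which contradicts our choice.

Thus $\gamma(k,d)$ is the least cost of an expansion with all $k_j\le q$. By
\eqref{eq:base}, this least cost is $c_p(k,d)$.
\end{proof}

For odd $p$ the formula can be made more explicit. Let $[m]_i$ be the coefficient of $p^i$
in the base $p$ expansion of $m$. Given $m$ and $i$, let $j\le i$ be the largest index with
$[m]_j\ne0$, and put
\[
  w_i(m)=\begin{cases}
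    1&\text{if $j=i$},\\
    (p+1-[m]_j)\,p^{i-j-1}&\text{if $j<i$},\\
    \infty&\text{if there is no such $j$}.
  \end{cases}
\]

\begin{corollary}\label{cor:digits}
For odd $p$, with the convention $0\cdot\infty=0$, we have
\[
  \gldim S(k,d)=2d-2\min_m\sum_{i\ge0}[d]_i\,w_i(m),
\]
where $m$ runs over $k$ and the numbers $p^j\lfloor k/p^j\rfloor-1$ for $1\le j\le\log_pk$.
\end{corollary}

\begin{proof}
Since $q=p-1$, the $k_j$ in the definition of $c_p(k,d)$ are the digits of an integer
$m\le k$. Fix $m$. For the cost to be finite we need $d_j=0$ whenever $[m]_j=0$. Let $j<j'$
be consecutive positions of nonzero digits of $m$. If $d_j\ge p^{j'-j}$, subtract $p^{j'-j}$
from $d_j$ and add $1$ to $d_{j'}$. This lowers the $j$th term of the cost by
$(p+1-[m]_j)p^{j'-j-1}\ge2$ and raises the $j'$th term by at most $1$. So the optimal choice
is $d_j=\sum_{j\le i<j'}[d]_ip^{i-j}$, with $j'=\infty$ for the leading digit of $m$. The
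resulting cost is $\sum_i[d]_iw_i(m)$.

Increasing a digit of $m$ cannot increase the optimal cost. Every $m\le k$ is bounded, digit
by digit, by one of the listed numbers, so only these need to be considered.
\end{proof}

\begin{example}
If $k\ge d$, we may take $k_j=d_j=[d]_j$. Every term of the cost can only be at least the
digit sum of $d_j$, so $c_p(k,d)$ is the digit sum of $d$. This recovers Totaro's theorem.
\end{example}

\begin{example}
If $k=p$ is odd, the candidates are $m=p$ and $m=p-1$. The shortest resolution of $R_d$ has
length $2(p-1)d/p$ if $p\mid d$, as computed for $S(p,d)$ in \cite[Theorem 5.9]{parker2}.
For all other $d$ it has length $2(p-2)\lfloor d/p\rfloor$.
\end{example}

\begin{example}
For $p=3$ and $k=10$, the candidates are $m=10$ and $m=8$, and both are needed:
\[
  c_3(10,d)=[d]_0+\min\big(3[d]_1+\lfloor d/9\rfloor,\ [d]_1+2\lfloor d/9\rfloor\big).
\]
\end{example}

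\begin{example}
For $p=2$ and $k=4$, the maximal choices of $(k_0,k_1,k_2)$ are $(0,0,1)$, $(0,2,0)$ and
$(2,1,0)$. For matrices of rank $\le4$ in characteristic $2$, the shortest resolution of
$R_d$ therefore has length
\[
  \gldim S(4,d)=\begin{cases}
    3d/2&\text{if $d\equiv0\pmod4$},\\
    d+2\lfloor d/8\rfloor&\text{if $d\equiv2\pmod4$},\\
    d-1&\text{if $d$ is odd}.
  \end{cases}
\]
\end{example}

\section{Skew-symmetric and symmetric matrices}\label{sec:other}

Let $U$ have rank $m$ and carry a split symplectic or orthogonal form. The remaining
complexes of \cite{SW} come from $V=\Sym(E\otimes U)$ and, in the orthogonal case, from its
tensor product with the spinor module. Symmetric powers of $U$ have good filtrations for
$\Sp(U)$ in every characteristic, and for $\Spin(U)$ in characteristic different from $2$
\cite[II.2.17--2.18]{jantzen}. The spinor module is a sum of minuscule modules. So
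Proposition~\ref{prop:zel} applies with $D=\bZ$ in the symplectic case, and with
$D=\bZ[\frac12]$ in the orthogonal and spinor cases. It resolves each $V[\lambda]$ by sums
of the same kinds of weight spaces as in \cite[\S\S4--6]{SW}, and with the same Euler
characteristic.

The weight spaces of $\Sym(E\otimes U)$ are sums of the representations $\Sym^\alpha E$ with
$\alpha\in\bN^m$. Theorem~\ref{thm:main} bounds the length needed to resolve the
determinantal rings by these. The bound includes characteristic $2$, and in the symmetric
case it concerns the determinantal ring itself rather than its double cover.

\begin{proposition}
Let $K$ be a field of characteristic $p>0$ and let $\dim E\ge m\ge1$. Let $R'$ be either the
quotient of $\Sym(\ext^2E)$ by the Pfaffians of size $m+2$, with $m$ even, or the quotient
of $\Sym(\Sym^2E)$ by the minors of size $m+1$. Then the part $R'_d$ of degree $d$ in the
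matrix entries has a $\GL(E)$-equivariant right resolution of length at most
\[
  2d-c_p(m,2d),
\]
whose terms are summands of finite sums of the $\Sym^\alpha E$ with $\alpha\in\bN^m$.
\end{proposition}

\begin{proof}
By the straightening laws \cite{DP,boffi}, $R'_d$ has a good filtration whose factors
$\nabla(\lambda)$ all have at most $m$ rows. Let $j^*$ be the exact truncation functor from
polynomial $\GL(E)$-modules of degree $2d$ to $S(m,2d)$-modules. Its right adjoint is
\[
  j_*Y=\Hom_{\GL_m}(\Gamma^{2d}(E^*\otimes K^m),Y).
\]
Both functors preserve good filtrations, and $j_*$ is exact on modules with a good
filtration.

For $\alpha\in\bN^m$, the unit $M\to j_*j^*M$ is an isomorphism when $M=\Sym^\alpha E$. If
$\lambda$ has at most $m$ rows, then $\nabla(\lambda)$ is the kernel of a map between sums
of such modules \cite{ABW}, so the unit is an isomorphism for $\nabla(\lambda)$ too. Hence
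$R'_d\cong j_*j^*R'_d$.

By \eqref{eq:extvan}, the module $j^*R'_d$ has an injective resolution of length at most
$g(m,2d)=2d-c_p(m,2d)$. Its terms are summands of sums of the $\Sym^\alpha K^m$ with
$\alpha\in\bN^m$, and its cosyzygies have good filtrations. Applying $j_*$ gives the
required resolution.
\end{proof}

We do not claim that this last bound is attained.

\begin{thebibliography}{ABW}

\bibitem[AB]{AB} K.~Akin, D.~A.~Buchsbaum, Characteristic-free representation theory of the
general linear group II. Homological considerations, \emph{Adv. Math.} {\bf 72} (1988),
171--210.

\bibitem[ABW]{ABW} K.~Akin, D.~A.~Buchsbaum, J.~Weyman, Schur functors and Schur complexes,
\emph{Adv. Math.} {\bf 44} (1982), 207--278.

\bibitem[Bo]{boffi} G.~Boffi, On some plethysms, \emph{Adv. Math.} {\bf 89} (1991), 107--125.

\bibitem[Ch]{chalupnik} M.~Cha{\l}upnik, Koszul duality and extensions of exponential
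functors, \emph{Adv. Math.} {\bf 218} (2008), 969--982.

\bibitem[CE]{CE} T.~Cruz, K.~Erdmann, Homological dimensions of Schur algebras $S(p,2p)$ and
an Auslander-type correspondence, arXiv:2507.04460.

\bibitem[DP]{DP} C.~De Concini, C.~Procesi, A characteristic free approach to invariant
theory, \emph{Adv. Math.} {\bf 21} (1976), 330--354.

\bibitem[D1]{donkin1} S.~Donkin, On Schur algebras and related algebras I, \emph{J. Algebra}
{\bf 104} (1986), 310--328.

\bibitem[D2]{donkin2} S.~Donkin, On tilting modules for algebraic groups, \emph{Math. Z.}
{\bf 212} (1993), 39--60.

\bibitem[FP]{FP} E.~M.~Friedlander, B.~J.~Parshall, Cohomology of Lie algebras and algebraic
groups, \emph{Amer. J. Math.} {\bf 108} (1986), 235--253.

\bibitem[Ge]{gessel} I.~M.~Gessel, Symmetric functions and P-recursiveness, \emph{J. Combin.
Theory Ser. A} {\bf 53} (1990), 257--285.

\bibitem[Ha]{happel} D.~Happel, Hochschild cohomology of finite-dimensional algebras, in
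Lecture Notes in Math. {\bf 1404}, Springer, 1989, 108--126.

\bibitem[JK]{JK} G.~James, A.~Kerber, \emph{The Representation Theory of the Symmetric
Group}, Addison-Wesley, 1981.

\bibitem[Ja]{jantzen} J.~C.~Jantzen, \emph{Representations of Algebraic Groups}, second
edition, Amer. Math. Soc., 2003.

\bibitem[LLT]{LLT} A.~Lascoux, B.~Leclerc, J.-Y.~Thibon, Hecke algebras at roots of unity
and crystal bases of quantum affine algebras, \emph{Comm. Math. Phys.} {\bf 181} (1996),
205--263.

\bibitem[MO]{MO} V.~Mazorchuk, S.~Ovsienko, Finitistic dimension of properly stratified
algebras, \emph{Adv. Math.} {\bf 186} (2004), 251--265.

\bibitem[P1]{parker1} A.~E.~Parker, The global dimension of Schur algebras for ${\rm GL}_2$
and ${\rm GL}_3$, \emph{J. Algebra} {\bf 241} (2001), 340--378, arXiv:math/0507521.

\bibitem[P2]{parker2} A.~E.~Parker, On the good filtration dimension of Weyl modules for a
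linear algebraic group, \emph{J. Reine Angew. Math.} {\bf 562} (2003), 5--21,
arXiv:math/0507552.

\bibitem[SW]{SW} S.~V Sam, J.~Weyman, Jacobi--Trudi formulas and determinantal varieties,
arXiv:2206.07728.

\bibitem[SY]{SY} A.~P.~Santana, I.~Yudin, Characteristic-free resolutions of Weyl and Specht
modules, \emph{Adv. Math.} {\bf 229} (2012), 2578--2601, arXiv:1104.1959.

\bibitem[Tot]{totaro} B.~Totaro, Projective resolutions of representations of ${\rm GL}(n)$,
\emph{J. Reine Angew. Math.} {\bf 482} (1997), 1--13.

\bibitem[Tou]{touze} A.~Touz\'e, Ringel duality and derivatives of non-additive functors,
\emph{J. Pure Appl. Algebra} {\bf 217} (2013), 1642--1673, arXiv:1103.4580.

\bibitem[Wo]{woodcock} D.~J.~Woodcock, A vanishing theorem for Schur modules, \emph{J.
Algebra} {\bf 165} (1994), 483--506.

\bibitem[Ze]{zelevinsky} A.~V.~Zelevinsky, Resolvents, dual pairs, and character formulas,
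\emph{Funct. Anal. Appl.} {\bf 21} (1987), 152--154.

\end{thebibliography}

\end{document}
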